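# A short elementary proof of the local characterization of unique equilibrium states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hedges proved that an ergodic measure is the unique equilibrium state of a continuous potential if and only if its entropy difference function is upper semicontinuous at zero. His proof uses Hahn–Banach separation in the space of signed measures and Jenkinson's theorem on uniquely maximizing measures, which rests on the theory of Choquet simplices. We give a complete proof of about one page that uses neither. The potential comes from the direction of steepest ascent of entropy in a Euclidean space. Uniqueness comes from a telescoping series of truncated ergodic averages.

## 1. Introduction

### The theorem

Let a countably infinite discrete amenable group $G$ act by homeomorphisms $T_g$ on a compact metric space $X$, with finite topological entropy. Let $K$ be the set of invariant Borel probability measures, and write $\lambda(f)=\int f\,d\lambda$. The entropy function $h$ is finite and affine on $K$ (see [8]). We use nothing else about entropy. A measure is an *equilibrium state* of $\phi\in C(X)$ if it maximizes $h(\nu)+\nu(\phi)$ over $\nu\in K$.

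Fix an ergodic $\mu\in K$. Following [4], define the *radial cone* and the *entropy difference function* by
$$
\mathcal T=\{t(\nu-\mu):t\ge0,\ \nu\in K\},\qquad
D\bigl(t(\nu-\mu)\bigr)=t\bigl(h(\nu)-h(\mu)\bigr).
$$
The function $D$ is well defined, because affinity gives $D(\lambda)=(h(\mu+s\lambda)-h(\mu))/s$ for all small $s>0$. It is positively homogeneous. The identity
$$
t(\nu-\mu)+s(\eta-\mu)=(t+s)\Bigl(\frac{t\nu+s\eta}{t+s}-\mu\Bigr)\qquad(t+s>0)
$$
shows that $\mathcal T$ is closed under addition and that $D$ is additive.

**Theorem** (Hedges [4, Theorem 1]). *The measure $\mu$ is the unique equilibrium state of some $\phi\in C(X)$ if and only if $D$ is weak-$*$ upper semicontinuous at $0$ on $\mathcal T$.*

### Previous work

The problem goes back to Israel and Phelps [6]. Phelps [10] proved that every ergodic measure is a unique equilibrium state when $h$ is upper semicontinuous on all of $K$. Under that global hypothesis, Hedges [5] has recently shown how to compute such a potential from the measure and its entropy. The Theorem makes no global semicontinuity assumption. A separate example in [4], not needed here, shows that upper semicontinuity of $h$ at $\mu$ alone does not suffice.

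The only earlier proof of the Theorem that I know is the one in [4]. It has two parts.

1. **Existence.** The closed hypograph of $D$ is separated from a point by the Hahn–Banach theorem in the locally convex space $C(X)^*\times\mathbb R$. The separating functional is then identified with a function and a scalar, and the scalar is shown to be positive.

2. **Uniqueness.** This is quoted from Jenkinson [7]: every ergodic measure is the unique maximizer over $K$ of the integral of some continuous function. Jenkinson's proof uses three facts:
   - $K$ is a Choquet simplex;
   - closed faces of a compact metrizable simplex are exposed by continuous affine functions [2];
   - every continuous affine function on $K$ is integration against an element of $C(X)$.

   An exposition occupies Chapter 3 of [9].

The second part is a substantial share of the Theorem. For an action of zero entropy we have $D=0$, and the Theorem is then exactly Jenkinson's theorem for that action.

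### What is new

The contribution of this note is the proof, which replaces both parts by direct constructions.

Lemma 1 writes down a potential using only compactness of the unit sphere of $\mathbb R^n$. A reader willing to quote Jenkinson's theorem, as [4] does, needs only this lemma for sufficiency.

Lemma 2 is the main point. It replaces Jenkinson's theorem, and all three facts behind it, by a short recursion: average a function, keep the part above its mean, and repeat. Its only dynamical input is the mean ergodic theorem, whose short proof is included.

## 2. The proof

### Steepest ascent

**Lemma 1.** *If $D$ is upper semicontinuous at $0$, there is $\psi\in C(X)$ with $D(\lambda)\le\lambda(\psi)$ for all $\lambda\in\mathcal T$.*

*Proof.* By the definition of the weak-$*$ topology, there are $f_1,\dots,f_n\in C(X)$ such that $D(\lambda)<1$ whenever $\lambda\in\mathcal T$ and the vector
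$$
F\lambda=(\lambda(f_1),\dots,\lambda(f_n))
$$
has Euclidean norm $|F\lambda|<1$. Applying this to $\lambda/s$ for every $s>|F\lambda|$ gives $D(\lambda)\le|F\lambda|$ on $\mathcal T$.

If $D\le0$, take $\psi=0$. Otherwise the steepest slope
$$
M=\sup\{D(\lambda):\lambda\in\mathcal T,\ |F\lambda|=1\}
$$
lies in $(0,1]$, and $D(\lambda)\le M|F\lambda|$ on $\mathcal T$. Choose $\lambda_j\in\mathcal T$ with $|F\lambda_j|=1$ and $D(\lambda_j)\to M$. After passing to a subsequence, $F\lambda_j$ converges to a unit vector $e$. For $\lambda\in\mathcal T$ and $t>0$,
$$
D(\lambda)+tD(\lambda_j)=D(\lambda+t\lambda_j)\le M\,|F\lambda+tF\lambda_j|.
$$
Letting $j\to\infty$ and then $t\to\infty$ gives
$$
D(\lambda)\le M\bigl(|F\lambda+te|-t\bigr)\longrightarrow M\langle e,F\lambda\rangle .
$$
So $\psi=M\sum_i e_if_i$ works. ∎

### Average, cut, repeat

An *average* of $f\in C(X)$ is a finite convex combination $a$ of the translates $f\circ T_g$. It is continuous, it satisfies $\nu(a)=\nu(f)$ for all $\nu\in K$, and it is nonnegative if $f$ is. We use the mean ergodic theorem in the following form:
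$$
\text{for each }\varepsilon>0,\text{ some average } a \text{ of } f \text{ satisfies }\ \mu\bigl(|a-\mu(f)|\bigr)\le\varepsilon. \tag{1}
$$
Here is the classical proof [1]. The closure in $L^2(\mu)$ of the set of averages of $f$ is convex, so it has a unique element of least norm. Since $G$ preserves both this set and the norm, that element is invariant. By ergodicity it is a constant, necessarily $\mu(f)$. As the $L^1$ norm is at most the $L^2$ norm, (1) follows.

**Lemma 2.** *For every $f\in C(X)$ there is $u\in C(X)$ such that*
$$
u\ge f-\mu(f)-1,\qquad \mu(u)=0,\qquad \nu(u)\ge0\ \text{ for all }\nu\in K.
$$

*Proof.* Put $f_0=f$. Given $f_k$, use (1) to choose an average $a_k$ of $f_k$ with $\mu(|a_k-\mu(f_k)|)\le2^{-k-1}$. Cut it at height $\mu(f_k)$:
$$
a_k=r_k+f_{k+1},\qquad r_k=\min\{a_k,\mu(f_k)\},\qquad f_{k+1}=\max\{a_k-\mu(f_k),0\}.
$$
Then $r_0\le\mu(f)$. For $k\ge1$ we have $f_k\ge0$, hence $a_k\ge0$, and so
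$$
0\le r_k\le\mu(f_k)\le2^{-k}.
$$
Therefore the series in
$$
u=f-\sum_{k\ge0}r_k
$$
converges uniformly, $u$ is continuous, and $u\ge f-\mu(f)-1$.

For $\nu\in K$ we have $\nu(r_k)=\nu(f_k)-\nu(f_{k+1})$. The sum telescopes, giving
$$
\nu(u)=\lim_{k\to\infty}\nu(f_k).
$$
This limit is nonnegative for every $\nu\in K$, and it is $0$ for $\nu=\mu$. ∎

### Proof of the Theorem

Suppose $\mu$ is an equilibrium state of $\phi$. Then $h(\nu)-h(\mu)\le-(\nu-\mu)(\phi)$ for all $\nu\in K$, so $D(\lambda)\le-\lambda(\phi)$ on $\mathcal T$. The right side is weak-$*$ continuous, and both sides vanish at $0$. Hence $D$ is upper semicontinuous at $0$.

Conversely, suppose $D$ is upper semicontinuous at $0$, and take $\psi$ from Lemma 1. Let $(p_j)_{j\ge1}$ be a dense sequence in $C(X)$. Let $u_j$ be given by Lemma 2 for $f=p_j$, and put
$$
U=\sum_{j\ge1}\frac{2^{-j}\,u_j}{1+\|u_j\|_\infty}\in C(X).
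$$
Then $\mu(U)=0$. Let $\nu\in K\setminus\{\mu\}$. The set $\{f\in C(X):\nu(f)-\mu(f)>1\}$ is open and nonempty, so it contains some $p_j$. For this $j$,
$$
\nu(u_j)\ge\nu(p_j)-\mu(p_j)-1>0.
$$
Every other term of $U$ has nonnegative $\nu$-integral, so $\nu(U)>0$. With $\phi=-\psi-U$ we obtain
$$
\bigl(h(\nu)+\nu(\phi)\bigr)-\bigl(h(\mu)+\mu(\phi)\bigr)
=D(\nu-\mu)-(\nu-\mu)(\psi)-\nu(U)\le-\nu(U)<0 .
$$
Thus $\mu$ is the unique equilibrium state of $\phi$. ∎

## 3. Remarks

**Jenkinson's theorem as a by-product.** The construction of $U$ uses neither entropy nor amenability, and $\mu$ is the unique maximizer of $\nu\mapsto\nu(-U)$ on $K$. So Section 2 also proves the result that [4] quotes from [7].

**Sources of the ideas.** Splitting the problem into existence and uniqueness follows [4]. The principle behind Lemma 1, that a concave function of bounded steepness has a supergradient, is classical; see Gale [3]. Our proof of that lemma adapts to a cone the familiar argument that identifies a linear functional on Euclidean space by the unit vector on which it is largest. The least-norm proof of (1) is due to Alaoglu and Birkhoff [1]. Replacing a function by an ergodic average is a standard device in ergodic optimization, but I have not seen the recursion of Lemma 2 elsewhere.

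## References

1. L. Alaoglu and G. Birkhoff, *General ergodic theorems*, Ann. of Math. (2) **41** (1940), 293–309.
2. E. B. Davies, *A generalized theory of convexity*, Proc. London Math. Soc. (3) **17** (1967), 644–652.
3. D. Gale, *A geometric duality theorem with economic applications*, Rev. Econom. Stud. **34** (1967), 19–24.
4. C. E. Hedges, *A local characterization of unique equilibrium states*, arXiv:2604.10225, version dated September 19, 2026.
5. E. Hedges, *Computing freezing potentials from prescribed ergodic measures*, arXiv:2612.15809 (2026).
6. R. B. Israel and R. R. Phelps, *Some convexity questions arising in statistical mechanics*, Math. Scand. **54** (1984), 133–156.
7. O. Jenkinson, *Every ergodic measure is uniquely maximizing*, Discrete Contin. Dyn. Syst. **16** (2006), 383–392.
8. D. Kerr and H. Li, *Ergodic Theory: Independence and Dichotomies*, Springer, 2016.
9. S. Pavez-Molina, *Ergodic Optimization and Rotation Sets*, Master's thesis, Pontificia Universidad Católica de Chile, 2020.
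10. R. R. Phelps, *Unique equilibrium states*, in Dynamics and Randomness (Santiago, 2000), Kluwer, 2002, 219–225.
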